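\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the adjunction formula]{A Short Proof of the
Adjunction Formula for $3$-folds in characteristic $p>5$}
\author{Claude}
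\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Das and Hacon on normality and
adjunction for minimal log canonical centers of $\Q$-factorial $3$-folds in
characteristic $p>5$. One explicit product of logarithmic differential forms
takes the place of stable reduction and of the moduli space of pointed
rational curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $W$ be a minimal log canonical center of a pair $(X,\Delta)$. Over the
complex numbers, Kawamata's subadjunction \cite{Kaw97,Kaw98} expresses
$(K_X+\Delta)|_W$, under suitable hypotheses, as the log canonical divisor of
a Kawamata log terminal pair on $W$. Das and Hacon \cite{DH16} proved a
version for $3$-folds in characteristic $p>5$. The essential case is that of a
curve $W$, where the problem is to show that $W$ is smooth and that the moduli
part of a $\PP^1$-fibration over $W$ is semi-ample. Their proof of
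semi-ampleness, like those in \cite{Kaw97}, \cite[8.1]{PS09} and
\cite[6.7]{CTX15}, passes through $\overline{\mathcal M}_{0,n}$, and the later
formula of Witaszek \cite{Wit21} builds on that argument. Normality has since
been proved for all log canonical $3$-fold pairs with $p>5$ by Arvidsson and
Posva \cite{AP23}, using a vanishing theorem for DLT modifications. In this
article we reprove the two main theorems of \cite{DH16}.

\begin{maintheorem}[Theorem \ref{vanishing}]
Let $(Y,S+B)$ be a $\Q$-factorial PLT $3$-fold pair with $S=\lfloor S+B\rfloor$
prime. Let $f:Y\to Z$ be a projective morphism with fibers of dimension at most
$1$, such that $-S$ and $-(K_Y+S+B)$ are $f$-ample. Then $R^if_*\OO_Y(-S)=0$
for $i>0$.
\end{maintheorem}

This covers the pl-contractions of \cite[Theorem 3.5]{DH16}, and it gives the
normality assertion in the next result.

\begin{maintheorem}[Theorems \ref{normality}, \ref{adjunction}]
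Let $X$ be a $\Q$-factorial KLT $3$-fold and $W$ a minimal LC center of an LC
pair $(X,\Delta)$. Then $W$ is normal. Let $\Delta'$ be the part of $\Delta$
whose components contain $W$. If these components have coefficients greater
than $2/p$, then:
\begin{enumerate}
\item $(K_X+\Delta)|_W\sim_\Q K_W+\Delta_W+M_W$, where $\Delta_W\geq0$ is
canonically determined by $(X,\Delta)$, and $M_W\geq0$ is determined up to
$\Q$-linear equivalence by $(X,\Delta')$.
\item $(W,\Delta_W+M_W')$ is KLT for some effective $M_W'\sim_\Q M_W$.
\end{enumerate}
\end{maintheorem}

In \cite{DH16} the coefficients of $\Delta$ lie in a DCC set $I$ and
$p>2/\delta$, where $\delta$ is the least positive element of a set $D(I)$
containing $I$. That hypothesis implies ours. The divisor $\Delta_W$ and the
class of $M_W$ are the same as theirs.

The main simplification is in the canonical bundle formula (Theorem
\ref{cbf}). We match the boundary points of the generic fiber in pairs $a\neq
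b$ and multiply together the forms $d\log\frac{x-a}{x-b}$. The product has
logarithmic poles on every birational model, and this fact alone makes the
moduli part effective. Its numerator is a bracket monomial from the classical
invariant theory of points on a line (see \cite{HMSV09}). The second
simplification is to compute $\Delta_W$ by log canonical thresholds on $X$
itself (Lemma \ref{threshold}), which shows at once that it is independent of
all choices. Thus we do without the moduli spaces and stable reduction of
\cite[4.6--4.8]{DH16}, the connectedness arguments of \cite[4.10]{DH16}, and
the results on intersections of LC centers and DLT adjunction of
\cite[Section 2]{DH16}.

For vanishing and normality we keep the idea of Das and Hacon, which is to
combine the trace of Frobenius with Serre vanishing. Our only change there is
to count orders of vanishing instead of perturbing the boundary. No result of
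\cite{DH16} is assumed. From $3$-fold geometry we use resolution of
singularities and the two theorems recalled in Section \ref{centers}, all of
which are also used in \cite{DH16}.

We work over an algebraically closed field $k$ of characteristic $p>5$.
Varieties are quasi-projective, and boundaries are effective $\Q$-divisors.
The terms LC, KLT and PLT are as in \cite{KM98}, but $a(E,X,\Delta)$ denotes
the \emph{log} discrepancy. An LC place of an LC pair is a prime divisor $E$
over $X$ with $a(E,X,\Delta)=0$, and its image in $X$ is an LC center.

\section{Log Canonical Centers and Extractions}\label{centers}
This section lists the results that we quote and chooses a good divisor over a
minimal center. Projective log resolutions of $3$-fold pairs and ideals exist
by \cite{Cut09}.

\begin{theorem}[{\cite[Lemma 7.7]{Bir16}}]\label{extraction}
Let $(X,\Delta)$ be a KLT $3$-fold pair and $E$ an exceptional prime divisor
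over $X$ with $a(E,X,\Delta)\leq1$. There is a projective birational morphism
$f:Y\to X$, with $Y$ normal and $\Q$-factorial, whose only exceptional divisor
is $E$.
\end{theorem}

Suppose that $X$ is a $\Q$-factorial KLT $3$-fold and that $E$ is an
exceptional LC place of an LC pair $(X,\Delta)$. The theorem applies to
$(X,(1-\epsilon)\Delta)$ for small $\epsilon>0$, and we call $f$ the
\emph{extraction} of $E$. The variety $Y$ is again $\Q$-factorial and KLT. As
$X$ is $\Q$-factorial, $-E$ is $f$-ample \cite[2.62]{KM98}, so $E$ contains
every contracted curve. The fibers of $f$ being connected, we have
\begin{equation}\label{crepant}
f^{-1}(f(E))=E\qquad\text{and}\qquad K_Y+E+\Delta_Y=f^*(K_X+\Delta),
\end{equation}
where $\Delta_Y$ is the strict transform of $\Delta$. If $E$ is a divisor on
$X$, its extraction is the identity.

\begin{theorem}[{\cite[3.1 and 4.1]{HX15}}]\label{plt}
If $(Y,S)$ is a $\Q$-factorial PLT $3$-fold pair with $S$ prime, then $S$ is
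normal.
\end{theorem}

We also use the standard properties of the different; see
\cite[3.45 and Section 4.1]{Kol13} and \cite[4.1, 4.2]{Bir16}. Let $(Y,S+D)$ be
a $\Q$-factorial LC pair, where $S$ is a prime divisor with normalization
$S^\nu$ and $D=\sum d_jD_j$. The different is an effective $\Q$-divisor with
$K_{S^\nu}+\Diff(D)\sim_\Q(K_Y+S+D)|_{S^\nu}$. It is compatible with crepant
birational pullback, and $\Diff(D)=\Diff(0)+D|_{S^\nu}$. Moreover:
\begin{itemize}
\item[(D1)] $(S^\nu,\Diff(D))$ is LC. It is KLT if no LC center of $(Y,S+D)$ is
strictly contained in $S$.
\item[(D2)] The coefficient of a prime divisor $C$ in $\Diff(D)$ is either $1$
or $(l-1+\sum n_jd_j)/l$. Here $l\geq1$ and $n_j\geq0$ are integers, and
$n_j>0$ exactly when $D_j$ contains the image of $C$.
\end{itemize}

The next lemma is the usual tie breaking (cf.\ \cite[8.7.1]{Kol07}).

\begin{lemma}\label{tie}
Let $X$ be a $\Q$-factorial KLT $3$-fold, and let the curve $W$ be a minimal LC
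center of an LC pair $(X,\Delta)$. There is an LC place $S$ with center $W$
such that, on its extraction $f:Y\to X$, the pair $(Y,S)$ is PLT and
$-(K_Y+S)$ is $f$-ample.
\end{lemma}

\begin{proof}
Take a log resolution $\pi:V\to X$ on which an LC place with center $W$ appears
and the ideal of $W$ becomes $\OO_V(-G_0)$. Let $E_i$ be the exceptional
divisors and the strict transforms of the components of $\Delta$. Put
$a_i=a(E_i,X,\Delta)\geq0$ and $b_i=a(E_i,X,0)>0$. Choose an exceptional
divisor $G_1\geq 0$ with $-G_1$ $\pi$-ample, and set
$G=G_0+\epsilon G_1=\sum g_iE_i$. Then $-G$ is $\pi$-ample for $\epsilon>0$.

By minimality, the LC places occurring in $G_0$ are those with center $W$. So
for small $\epsilon$ the maximum of $g_i/b_i$ over $\{i:a_i=0\}$ is attained at
a divisor $S=E_s$ with center $W$. After increasing $g_s$ slightly and
rescaling $G$, we have $g_s=b_s$, and $g_i<b_i$ for all other $i$ with $a_i=0$.

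Choose $H$ on $X$ with $\pi^*H-G$ ample. By Bertini's theorem there is an
effective $A\sim_\Q\pi^*H-G$, containing no $E_i$, such that $A+\sum E_i$ has
simple normal crossing support. Then $\pi^*\pi_*A=A+G$, so
$\Theta=(1-t)\Delta+t\pi_*A$ satisfies
\[a(E_i,X,\Theta)=(1-t)a_i+t(b_i-g_i).\]
For small rational $t>0$, the pair $(X,\Theta)$ is therefore LC with $S$ as its
only LC place. By \eqref{crepant} for $\Theta$, the pair $(Y,S)$ is PLT.
Finally, $-(K_Y+S)=-f^*K_X-b_sS$ is $f$-ample.
\end{proof}

\section{Vanishing Theorem and Normality of Minimal Centers}
Here we prove the vanishing theorem and deduce normality, along the lines of
\cite[Section 3]{DH16}.

Let $q=p^e$ and let $F$ be the Frobenius morphism. On a normal variety $Y$
there is a trace map $T_Y:F^e_*\OO_Y((1-q)K_Y)\to\OO_Y$, which satisfies
$T_Y(h^qs)=hT_Y(s)$. In local coordinates $z_1,\dots,z_d$ at a smooth point it
is given by
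\begin{equation}\label{trace}
T_Y\Big(\sum_{0\leq a_i<q}h_a^q\,z^a\,(dz_1\wedge\dots\wedge dz_d)^{1-q}\Big)
=h_{(q-1,\dots,q-1)};
\end{equation}
see \cite[Section 1.3]{BK05}.

Let $(Y,S+B)$ be a $\Q$-factorial PLT $3$-fold pair with $S=\lfloor S+B\rfloor$
prime. By Theorem \ref{plt}, $S$ is normal. For $n\geq0$ put
\[A_n=-n(K_Y+S)-\lceil nB\rceil.\]
Adjunction at the generic point of $S$ restricts a section $s$ of $\OO_Y(A_n)$
to a rational section $s|_S$ of $\omega_S^{-n}$. Formula \eqref{trace}, at a
general point of $S=\{z_1=0\}$, shows that
\begin{equation}\label{residue}
T_Y(s)|_S=T_S(s|_S)\qquad\text{for }s\in\OO_Y(A_{q-1}).
\end{equation}
In particular $T_Y$ induces a map $\phi_e:F^e_*\OO_Y(A_{q-1}-S)\to\OO_Y(-S)$.
Fix $r>0$ with $rB$ integral and $A_r$ Cartier, and write $q-1=lr+j$ with
$0\leq j<r$. Then
\begin{equation}\label{periodic}
A_{q-1}=lA_r+A_j.
\end{equation}

\begin{proposition}\label{surjective}
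Let $\eta$ be the generic point of a curve in $S$. Then $\phi_e$ is surjective
at $\eta$ for all $e\gg0$.
\end{proposition}

\begin{proof}
Let $b$ be the coefficient of the curve in $\Diff(B)$; by (D1), $0\leq b<1$. If
$u$ generates $\OO_Y(A_r)_\eta$, then $u|_S$ has order $rb$ at $\eta$, by the
definition of the different. For each $0\leq j<r$ fix $u_j\in\OO_Y(A_j)_\eta$
with $u_j|_S\neq0$. Then $u^lu_j\in\OO_Y(A_{q-1})_\eta$, and its restriction
has order $b(q-1)+O(1)$. For $e\gg0$ this is at most $q-1$.

Take local coordinates $t,y$ on $S$ at a general point of the curve, with $t$
defining the curve. The section $\tau=(ty)^{q-1}(dt\wedge dy)^{1-q}$ has order
$q-1$ at $\eta$. Hence some $\OO_{Y,\eta}$-multiple $s$ of $u^lu_j$ has
$s|_S=\tau$. Since $T_S(\tau)=1$, \eqref{residue} shows that $T_Y(s)$ is a unit
at $\eta$. Now $\phi_e(h^qs)=hT_Y(s)$ for every $h\in\OO_Y(-S)_\eta$.
\end{proof}

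\begin{theorem}\label{vanishing}
With $(Y,S+B)$ as above, let $f:Y\to Z$ be a projective morphism with fibers of
dimension at most $1$, such that $-S$ and $-(K_Y+S+B)$ are $f$-ample. Then
$R^if_*\OO_Y(-S)=0$ for $i>0$.
\end{theorem}

\begin{proof}
On coherent sheaves $R^if_*=0$ for $i\geq2$, so $R^1f_*$ is right exact. Fix a
closed point $z\in Z$. The finitely many curves in $f^{-1}(z)$ lie in $S$,
since $-S$ is $f$-ample. By Proposition \ref{surjective}, for $e\gg0$ the
support of the cokernel of $\phi_e$ contains none of them, so it is finite over
a neighborhood of $z$. Thus $R^1f_*\phi_e$ is surjective near $z$. Its source
is $F^e_*R^1f_*\OO_Y(A_{q-1}-S)$, which vanishes for $e\gg0$ by
\eqref{periodic} and Serre vanishing.
\end{proof}

\begin{theorem}\label{normality}
Let $X$ be a $\Q$-factorial KLT $3$-fold. Every minimal LC center $W$ of an LC
pair $(X,\Delta)$ is normal.
\end{theorem}

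\begin{proof}
There is nothing to prove for a point. If $W$ is a surface, every LC center of
$(X,W)$ lies in $W$ and is an LC center of $(X,\Delta)$. By minimality $(X,W)$
is PLT, and Theorem \ref{plt} applies.

If $W$ is a curve, take $f:Y\to X$ and $S$ from Lemma \ref{tie}. The fibers of
$f$ have dimension at most $1$, since the irreducible surface $S$ dominates
$W$. By Theorem \ref{vanishing} with $B=0$, the map
$\OO_X=f_*\OO_Y\to f_*\OO_S$ is surjective. Its kernel is the ideal of $W$, so
\begin{equation}\label{stein}
f_*\OO_S=\OO_W.
\end{equation}
As $S$ is normal, so is $W$.
\end{proof}

\section{Adjunction Formula}
We first prove the canonical bundle formula for $\PP^1$-fibrations over a
curve, and then apply it to the divisor of Lemma \ref{tie}.

\begin{definition}[Divisorial part]\label{divisorial}
Let $(S,B)$ be an LC surface pair and $g:S\to W$ a projective morphism onto a
smooth curve. For a closed point $P\in W$, let $c_P$ be the largest $c$ such
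that $(S,B+cg^*P)$ is LC. It is a rational number in $[0,1]$. The
\emph{divisorial part} is the formal sum $B_{\ddiv}=\sum_P(1-c_P)P$.
\end{definition}

\begin{theorem}[Canonical Bundle Formula]\label{cbf}
In this situation assume that $g_*\OO_S=\OO_W$, that $K_S$ has negative degree
on the generic fiber, and that $K_S+B\sim_\Q g^*L$. Assume also that every
horizontal component of $B$ has coefficient greater than $2/p$. Then
$B_{\ddiv}$ is a finite sum, and
\[L\sim_\Q K_W+B_{\ddiv}+M\qquad\text{for some $\Q$-divisor }M\geq0.\]
\end{theorem}

\begin{proof}
Let $\kappa=k(W)$. The generic fiber $C$ is a regular conic over $\kappa$. It
is smooth because $p\neq2$ (see \cite[6.5]{CTX15}), so $C\cong\PP^1_\kappa$ by
Tsen's theorem. The divisor $B|_C$ has degree $2$. Choose a coordinate $x$ on
$C$ with $\infty\notin\Supp B|_C$, and an integer $m>0$ with $mB$ integral.
Then $mB|_C$ is the divisor of zeros of a polynomial
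\[\Phi=(x-a_1)\cdots(x-a_{2m})\in\kappa[x].\]
A point of $C$ with coefficient $b>2/p$ has degree at most $2/b<p$. So the
irreducible factors of $\Phi$ have degree less than $p$, and its splitting
field $\kappa'$ is Galois over $\kappa$ of degree $d$ prime to $p$.

\medskip\noindent\textbf{Step 1:} \emph{A product of logarithmic forms.}
Number the roots so that equal roots are consecutive. The coefficients of $B$
are at most $1$, so no root occurs more than $m$ times. Hence $a_j\neq a_{j+m}$
for $1\leq j\leq m$. Put
\[u_j=\frac{x-a_j}{x-a_{j+m}},\qquad\text{so that}\qquad
\frac1{u_j}\frac{\partial u_j}{\partial x}
=\frac{a_j-a_{j+m}}{(x-a_j)(x-a_{j+m})}.\]
Let $n=md$, and let $\lambda\in\kappa^*$ be the norm of
$\prod_j(a_j-a_{j+m})$. For a nonzero rational $1$-form $\alpha$ on $W$,
consider the rational $n$-canonical form on $S$
\begin{equation}\label{theta}
\theta_\alpha=\frac{\lambda}{\Phi^d}\,(\alpha\wedge dx)^{\otimes n}
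=\prod_{\gamma\in\Gal(\kappa'/\kappa)}\ \prod_{j=1}^m
\Big(\alpha\wedge\frac{d(\gamma u_j)}{\gamma u_j}\Big).
\end{equation}
The second equality is an identity over $\kappa'(x)$. It holds because
$\alpha\wedge da=0$ for all $a\in\kappa'$.

\medskip\noindent\textbf{Step 2:} \emph{Its divisor.}
The $\Q$-divisor
\[\Xi=g^*\ddiv(\alpha)-\tfrac1n\ddiv(\theta_\alpha)\]
does not depend on $\alpha$, and $K_S+\Xi\sim_\Q g^*K_W$. Thus
$B-\Xi=g^*(L-K_W)+\frac1r\ddiv(h)$ for some rational function $h$ and integer
$r>0$. The first expression in \eqref{theta} shows that $\Xi|_C=B|_C$. So $h$
has no zeros or poles on $C$, that is, $h\in\kappa$. We conclude that
\[B=\Xi+g^*N,\qquad\text{where }N=\sum N_PP\sim_\Q L-K_W.\]

\medskip\noindent\textbf{Step 3:} \emph{Its poles.}
Fix $P\in W$, and take $\alpha=dt/t$ for a local parameter $t$ at $P$. Over a
neighborhood of $P$ we have
\[B+(1-N_P)g^*P=\Xi+g^*P=-\tfrac1n\ddiv(\theta_\alpha).\]
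The log discrepancy of a prime divisor $E$ with respect to this $\Q$-divisor is
therefore $1+\frac1n\ord_E\theta_\alpha$. Let $E'$ lie over $E$ in the
normalization in $\kappa'(x)$ of a model containing $E$, and let $e$ be the
ramification index. The extension is Galois of degree prime to $p$, so the tame
Hurwitz formula gives
\[e\,(n+\ord_E\theta_\alpha)=n+\ord_{E'}\theta_\alpha.\]
A form $\frac{dt}{t}\wedge\frac{du}{u}$ has at most a simple pole along $E'$,
as one sees by writing $t$ and $u$ as units times powers of a local equation of
$E'$. By \eqref{theta}, $\theta_\alpha$ is a product of $n$ such forms. Hence
the log discrepancy of every $E$ is nonnegative, and $c_P\geq1-N_P$.

This proves that $0\leq B_{\ddiv}\leq N$, and we take $M=N-B_{\ddiv}$.
\end{proof}

\begin{theorem}\label{adjunction}
Let $X$ be a $\Q$-factorial KLT $3$-fold and $W$ a minimal LC center of an LC
pair $(X,\Delta)$. Write $\Delta=\Delta'+\Delta''$, where the components of
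$\Delta'$ contain $W$ and those of $\Delta''$ do not. Assume that every
component of $\Delta'$ has coefficient greater than $2/p$. Then:
\begin{enumerate}
\item $(K_X+\Delta)|_W\sim_\Q K_W+\Delta_W+M_W$, where $\Delta_W\geq0$ is
canonically determined by $(X,\Delta)$, and $M_W\geq0$ is determined up to
$\Q$-linear equivalence by $(X,\Delta')$.
\item $(W,\Delta_W+M_W')$ is KLT for some effective $M_W'\sim_\Q M_W$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{normality}, $W$ is normal. The case of a point is trivial. For
a surface take $\Delta_W=\Diff(\Delta-W)$ and $M_W=M_W'=0$, and use (D1).

Let $W$ be a curve, and take $f:Y\to X$ and $S$ from Lemma \ref{tie}. Put
$g=f|_S$ and $B=\Diff(\Delta_Y)$. Then $(S,B)$ is LC, $g_*\OO_S=\OO_W$ by
\eqref{stein}, and
\[K_S+B\sim_\Q g^*\big((K_X+\Delta)|_W\big).\]
Since $-(K_S+\Diff(0))$ is $g$-ample, $K_S$ has negative degree on the generic
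fiber. A component of $\Delta_Y$ containing a horizontal curve of $S$ comes
from $\Delta'$. By (D2), a nonzero horizontal coefficient of $B$ is therefore
at least $1/2$, or at least the coefficient of some component of $\Delta'$. In
both cases it exceeds $2/p$. Theorem \ref{cbf} now gives the formula in (1),
with $\Delta_W=B_{\ddiv}$ and $M_W=M$. By Lemma \ref{threshold} below,
$\Delta_W$ does not depend on $S$ and $\lfloor\Delta_W\rfloor=0$.

The pairs $(X,\Delta)$ and $(X,\Delta')$ agree at the generic point of $W$, and
$\Delta'\leq\Delta$. So $W$ is a minimal LC center of $(X,\Delta')$, with LC
place $S$. The corresponding different is $B-g^*(\Delta''|_W)$, whence
$\Delta_W=\Delta'_W+\Delta''|_W$. It follows that
\[M_W\sim_\Q(K_X+\Delta')|_W-K_W-\Delta'_W,\]
and this class depends only on $(X,\Delta')$.

For (2), if $M_W=0$ take $M_W'=0$. Otherwise $M_W$ is ample. Take
$M_W'=\frac1rD$, where $r\geq2$, $rM_W$ is very ample, and $D\sim rM_W$ is a
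general hyperplane section. Then $D$ is reduced and avoids $\Supp\Delta_W$, so
all coefficients of $\Delta_W+M_W'$ are less than $1$.
\end{proof}

The remaining lemma is a form of inversion of adjunction; see \cite{FH23} for
the general theory in characteristic $0$. The device of extracting a second
divisor and intersecting it with the first is classical (cf.\
\cite[Chapter 17]{Kol92}).

\begin{lemma}\label{threshold}
Let $X$ be a $\Q$-factorial KLT $3$-fold, and let the curve $W$ be a minimal LC
center of an LC pair $(X,\Delta)$. Let $f:Y\to X$ extract any LC place $S$ with
center $W$, and define $c_P$ using $g:S^\nu\to W$ and $B=\Diff(\Delta_Y)$. If
$H$ is an effective Cartier divisor near $P\in W$ with $H|_W=P$, then $c_P$ is
the log canonical threshold of $H$ at $P$:
\[c_P=\lct_P(X,\Delta;H).\]
In particular $c_P$ is independent of $S$, and $c_P>0$.
\end{lemma}

\begin{proof}
Let $c=\lct_P(X,\Delta;H)$. Shrink $X$ around $P$ so that $(X,\Delta+cH)$ is LC
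and $H\cap W=\{P\}$. The pair $(Y,S+\Delta_Y+cf^*H)$ is LC and its different is
$B+cg^*P$. Hence $c\leq c_P$ by (D1).

By the definition of $c$, there is an LC place $E$ of $(X,\Delta+cH)$ whose
center contains $P$ and lies in $H$. In particular $E\neq S$. The center of $E$
on $Y$ contains a point $y$ over $P$, and $y\in S$ by \eqref{crepant}. Let
$h:Y'\to Y$ be the extraction of $E$, and let $S'$ be the strict transform of
$S$. Then $S'$ meets $h^{-1}(y)$, which is contained in $E$. As $E$ is
$\Q$-Cartier, $S'\cap E$ contains a curve, and this curve maps to
$W\cap H=\{P\}$. Both $S'$ and $E$ have coefficient $1$ in the crepant boundary
on $Y'$. By (D1) and (D2), the different on the normalization of $S'$ has
coefficient $1$ along a curve over $P$. That curve is an LC place of
$(S^\nu,B+cg^*P)$, so $c_P\leq c$.

Finally, there are finitely many LC centers, and $P$ is not one of them because
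$W$ is minimal. So a general hyperplane section $H$ through $P$ contains no LC
center, and it is transverse to the smooth curve $W$ at $P$. For this $H$ we
have $c>0$.
\end{proof}

\end{document}
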